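\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FC}{\mathcal{C}}
\newcommand{\FH}{\mathcal{H}}
\newcommand{\FM}{\mathcal{M}}
\newcommand{\FU}{\mathcal{U}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\mot}{\mathscr{M}}
\newcommand{\expm}{\mathscr{E}xp\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
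\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Motivic classes of $\GL_n$-character stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the class of the $\GL_n$-character stack of an oriented surface in the Grothendieck ring of stacks, for every rank, every genus and arbitrary local monodromies. It is obtained from the count over $\BF_q$ by substituting the class of the affine line for $q$. In particular the formulas of Hausel and Rodriguez-Villegas are identities of motivic classes. The proof replaces the character table of $\GL_n(\BF_q)$ by a motivic Gelfand--Graev idempotent in a Grothendieck ring with exponentials. It also applies to the multiplicative moment map of any quiver.
\end{abstract}

\section{Introduction}

Let $g,r\geq 0$ and let $\FC=(\FC_1,\dots,\FC_r)$ be conjugacy classes in $\GL_n$. Local systems on a surface of genus $g$ with $r$ punctures and local monodromies $\FC$ form the \textit{character stack}, which is the quotient by $\GL_n$ of
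\[ \FU_g(\FC)=\Big\{(A_i,B_i,X_j)\in \GL_n^{2g}\times\prod_j\FC_j \ \Big|\ \prod_{i=1}^g A_iB_iA_i^{-1}B_i^{-1}\prod_{j=1}^r X_j=1\Big\}.\]
We write $\FU_{g,n}$ for this variety if $r=0$, and $\FU_{g,n}^{\rm tw}$ if $r=1$ and $\FC_1$ is a primitive $n$-th root of unity. Hausel, Letellier and Rodriguez-Villegas \cite{HRV,HLRV} count the points of such varieties over finite fields by harmonic analysis on the group $\GL_n(\BF_q)$, that is by Frobenius' formula and Green's character table. The additive counterpart of their method is Hausel's count for Nakajima quiver varieties \cite{Ha}, which Wyss \cite{Wy} lifted to the Grothendieck ring of varieties by a motivic Fourier transform.

Here we solve the corresponding non-abelian problem. Let $\BL$ be the class of $\BA^1$ and $\mot$ the Grothendieck ring of varieties with $\BL$ and all $\BL^m-1$ inverted. This is the ring used in \cite{Wy}. It is also the Grothendieck ring of stacks with affine stabilizers \cite{Ek}, in which the character stack has class $[\FU_g(\FC)]/[\GL_n]$. For a partition $\lambda$ with conjugate $\lambda'$ put $\langle\lambda,\lambda\rangle=\sum_i(\lambda_i')^2$, denote by $h(s)$ the hook length of a box $s\in\lambda$, and define
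\[ \Omega_g=\sum_\lambda\Big(\BL^{-\langle\lambda,\lambda\rangle}\prod_{s\in\lambda}(1-\BL^{h(s)})^2\Big)^{g-1}T^{|\lambda|}.\]

\begin{thm}\label{mainth} For all $n$, $g$ and $\FC$ there is a polynomial $P\in\BZ[q]$ such that
\[ [\FU_g(\FC)]=P(\BL)\quad\text{in }\mot,\]
and $P$ is the counting polynomial of $\FU_g(\FC)$. In particular
\begin{align}
\sum_{n\geq 0}\frac{[\FU_{g,n}]}{[\GL_n]}\,\BL^{(1-g)n^2}T^n&=\Exp\big((\BL-1)\Log\Omega_g\big),\label{for1}\\
\sum_{n\geq 1}\frac{[\FU^{\rm tw}_{g,n}]}{[\GL_n]}\,\BL^{(1-g)n^2}T^n&=(\BL-1)\Log\Omega_g,\label{for2}
\end{align}
where the plethystic exponential and logarithm are computed with $\BL$ and $T$ as formal variables.
\end{thm}

The classes $\FC_j$ need not be generic or semisimple. When they are, we can often pass to the character variety $\FM_g(\FC)=\FU_g(\FC)/\!/\GL_n$.

\begin{cor}\label{coarse} Let $\FC$ be a generic tuple of semisimple classes in $\GL_n(\BC)$ in the sense of \cite{HLRV}, and suppose that its eigenvalue multiplicities $\mu=(\mu^j_i)$ have no common divisor. Then
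\[ [\FM_g(\FC)]=\BL^{d_\mu/2}\,\mathbb{H}_\mu(\BL^{-1/2},\BL^{1/2})\quad\text{in }\mot,\]
where $d_\mu=n^2(2g-2+r)-\sum_{i,j}(\mu^j_i)^2+2$ and $\mathbb{H}_\mu$ is the function defined in \cite{HLRV} by Macdonald polynomials.
\end{cor}

The method also gives the multiplicative version of the polynomiality proved in \cite{Wy}. Let $(Q_0,Q_1,s,t)$ be a quiver, $\bfv$ a dimension vector and $\zeta=(\zeta_i)_{i\in Q_0}$ non-zero scalars. Following Crawley-Boevey and Shaw \cite{CBS}, let $\Lambda_\zeta(\bfv)$ be the variety of representations $(x_a,y_a)_{a\in Q_1}$ of the doubled quiver, of dimension $\bfv$, for which every $1+x_ay_a$ is invertible and
\begin{equation}\label{mpa} \prod_{t(a)=i}(1+x_ay_a)\prod_{s(a)=i}(1+y_ax_a)^{-1}=\zeta_i\qquad(i\in Q_0).\end{equation}
The factors may be taken in any fixed order.

\begin{thm}\label{quiverth} For every quiver and all $\bfv$ and $\zeta$, the variety $\Lambda_\zeta(\bfv)$ has a counting polynomial $P\in\BZ[q]$, and $[\Lambda_\zeta(\bfv)]=P(\BL)$ in $\mot$.
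\end{thm}

A counting polynomial determines the $E$-polynomial by Katz's appendix to \cite{HRV}, but that argument gives no identity in $\mot$. Such identities have been sought by the geometric method of Logares, Mu\~noz and Newstead \cite{LMN} and its field-theoretic form. They were obtained for $\SL_2$ \cite{GP} and for small groups of triangular matrices \cite{HV}; see \cite{GHV} for a comparison with the arithmetic method. In arbitrary rank, commuting pairs of matrices are treated in \cite{BM}. The closest earlier result is Mellit's cell decomposition \cite{Me}, which implies Theorem \ref{mainth} for generic semisimple $\FC$ if one of the classes has $n$ distinct eigenvalues. He reaches the other generic semisimple tuples through an action of the symmetric group on cohomology, a step which does not take place in $\mot$. To our knowledge (\ref{for1}) and (\ref{for2}) are new for all $n\geq3$ and $g\geq2$.

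The irreducible characters of $\GL_n(\BF_q)$ depend on characters of the groups $\BF_{q^d}^\times$, and we make no attempt to lift them. Instead we prove a statement about more general systems of matrix equations, Theorem \ref{systems}, by induction on the size of the matrices. If the surface carries a partial flag, the Bruhat decomposition lowers the size. This part is a block version of Mellit's argument, which is modelled on decompositions of the kind introduced by Deodhar \cite{De}. On a closed surface there is no flag. There we use Fourier inversion to write the unit of the group algebra as an average of the Gelfand--Graev idempotent, plus terms which do carry flags. The commutativity of the Gelfand--Graev Hecke algebra then turns the first term into a surface of genus zero.

All our identities hold in $\mot$, and we make no claim about the unlocalized ring. Nor do we compute the class of the coarse space $\FU_{g,n}^{\rm tw}/\PGL_n$, as this torsor need not be Zariski locally trivial.

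\medskip
\textit{Conventions:} The base field $k$ is algebraically closed, of any characteristic. A \textit{point} of a variety is a point with values in an arbitrary field extension $k'$ of $k$. We call $P$ the \textit{counting polynomial} of $X$ if $X$ has a model over a finitely generated subring $A\subset k$ which has $P(q)$ rational points under every homomorphism $A\to\BF_q$. We denote by $R\subset\mot$ the subring generated by $\BL^{\pm1}$ and the $(\BL^m-1)^{-1}$, and we put $[n]=\{1,\dots,n\}$.

\section{Grothendieck rings with exponentials and a motivic group algebra}

This section sets up the group algebra in which we compute. Grothendieck rings with exponentials are due to Cluckers--Loeser \cite{CL} and Hrushovski--Kazhdan \cite{HK}, and we use the account in \cite[Section 1.1]{CLL}.

For a variety $S$ consider the group generated by pairs $[X,f]$ of an $S$-variety $X$ and a morphism $f:X\to\BA^1$, modulo isomorphism, the cut-and-paste relations and $[X\times\BA^1,pr_{\BA^1}]=0$. It becomes a ring by taking fibre products and adding the functions. Inverting $\BL$ and all $\BL^m-1$ gives the ring $\expm_S$ of \textit{motivic functions} on $S$. We write $\exp(f)=[S,f]$, and $\int_X\dots dx$ for the push-forward along $X\times S\to S$. Fubini's theorem, base change and the projection formula are immediate on generators. We need the following facts, which are Lemmas 1.1.3, 1.1.8 and 1.1.11 of \cite{CLL}.
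\begin{enumerate}
\item[(F1)] The natural map $\mot\to\expm_k$ is injective.
\item[(F2)] A motivic function which vanishes at every point is zero.
\item[(F3)] For a linear form $\xi$ on a finite dimensional $k'$-vector space $V$, the integral $\int_V\exp(\xi(v))\,dv$ is $\BL^{\dim V}$ if $\xi=0$ and vanishes otherwise.
\end{enumerate}
Let $O$ be the orbit of a $k$-point $o$ under an algebraic group $H$, with stabilizer $H_o$, and suppose that $H(k')$ is transitive on $O(k')$ for every $k'$. Then (F2) gives
\begin{equation}\label{orbit} \int_H\varphi(h\cdot o)\,dh=[H_o]\int_O\varphi(x)\,dx.\end{equation}
In all our applications $H_o$ is an affine space or the unit group of a finite dimensional algebra. Its class is then of the form $\BL^a\prod_i[\GL_{m_i}]$, which is a unit of $R$.

Put $G=\GL_n$. The \textit{motivic group algebra} $\FH_n$ is $\expm_G$ with the convolution product
\[ (ff')(x)=\int_Gf(y)f'(y^{-1}x)\,dy.\]
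We always allow its elements to depend on parameters, that is to lie in $\expm_{S\times G}$, and we identify a morphism $S\to G$ with the class of its graph. With $\tr f=f(1)$ we have
\begin{equation}\label{repro} \tr(ff')=\tr(f'f),\qquad f=\int_Gf(x)\,x\,dx,\qquad f(x)=\tr(fx^{-1}).\end{equation}
For a morphism $h:S\to G$ the integral $\int_S\tr h$ is the class of $\{h=1\}$. The \textit{average}
\[ \Av(f)=[G]^{-1}\int_Gxfx^{-1}dx\]
is central in $\FH_n$. By (\ref{orbit}), the indicator function of the conjugacy class $\FC_x$ of $x\in G(k)$ is $[\FC_x]\Av(x)$, and $[\FC_x]$ is a unit of $R$.

If $N\subset G$ is a unipotent subgroup generated by root subgroups, we put
\[ e_N=\BL^{-\dim N}\int_Nu\,du.\]
This is an idempotent. It absorbs the points of $N$ and commutes with the normalizer of $N$. If $N'$ is another such group normalizing $N$, then $e_Ne_{N'}=e_{NN'}$ by (\ref{orbit}).

For $I\subset[n]$ with complement $I^c$, the stabilizer of the coordinate subspace $k^I$ is $P_I=G_I\ltimes U_I$, where
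\[ G_I=\GL(k^I)\times\GL(k^{I^c}),\qquad U_I=\{1+x\mid\im x\subset k^I\subset\ker x\}.\]
We write $e_I=e_{U_I}$ and call $I$ \textit{proper} if $I\neq\emptyset,[n]$. A \textit{chain} $\bfI$ is a possibly empty sequence $I_1\subsetneq\dots\subsetneq I_s$ of proper subsets. Then $e_\bfI=e_{I_1}\cdots e_{I_s}$ is the idempotent of the unipotent radical of $P_{I_1}\cap\dots\cap P_{I_s}$.

\begin{lemma}\label{classes} For $x\in G(k)$ the element $\Av(x)$ is an $R$-linear combination of elements $\Av(te_\bfI)$, where $\bfI$ is a chain and $t\in G(k)$ is diagonal, and scalar if $\bfI$ is empty.
\end{lemma}

\begin{proof} List the roots $t_1,\dots,t_s$ of the minimal polynomial of $x$ with multiplicity, keeping equal roots together. Let $d_j=\dim\ker\prod_{i\leq j}(x-t_i)$, let $\bfI$ be the chain $[d_1]\subsetneq\dots\subsetneq[d_{s-1}]$, and let $t$ act by $t_j$ on the $j$-th block. Up to a fixed unit of $R$, the value of $\Av(te_\bfI)$ at a point $y$ is the class of the variety of flags
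\[ \mathcal{F}_y=\{0=F_0\subset\dots\subset F_s\mid\dim F_j=d_j,\ (y-t_j)F_j\subset F_{j-1}\}.\]
If $\mathcal{F}_y\neq\emptyset$, then $y$ has the characteristic polynomial of $x$. So $y$ is conjugate over $k'$ to one of finitely many Jordan matrices with entries in $k$.

For such $y$ the class $[\mathcal{F}_y]$ is a polynomial in $\BL$ depending only on the Jordan form. This holds for arbitrary $d_j$ and $t_j$, by Spaltenstein's induction on $s$ \cite{Sp}. Indeed, the Jordan form of $y$ on $F_s/F_1$ depends only on the numbers $\dim(F_1\cap\im(y-t_1)^m)$, and the loci where these are constant are unions of Schubert cells in the Grassmannian of $\ker(y-t_1)$.

Finally $F_j\subset\ker\prod_{i\leq j}(y-t_i)$. Hence $\mathcal{F}_x$ is a point, and $\mathcal{F}_y\neq\emptyset$ implies $\dim\ker(y-a)^m\geq\dim\ker(x-a)^m$ for all $a$ and $m$. By (F2), $\Av(te_\bfI)$ is a unit times $\Av(x)$ plus an $R$-linear combination of elements $\Av(y)$, for which these inequalities hold and one of them is strict. We conclude by descending induction on the kernel dimensions.
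\end{proof}

\section{The motivic Gelfand--Graev idempotent}

Exponentials enter our argument through a single element of $\FH_n$. Let $U\subset G$ be the group of upper unitriangular matrices and $\psi(u)=\sum_iu_{i,i+1}$. We define
\[ \eps=\eps_n=\BL^{-\dim U}\int_U\exp(\psi(u))\,u\,du,\qquad\gamma=\gamma_n=\Av(\eps).\]
For $u\in U$ we have $u\eps=\eps u=\exp(-\psi(u))\eps$, and thus $\eps^2=\eps$. We need two properties of $\eps$. The first is the motivic form of the multiplicity one theorem of Gelfand and Graev \cite{GG}, and we prove it by their anti-involution.

\begin{prop}\label{comm} As functions of $(x,y)\in G\times G$ we have
\[ (\eps x\eps)(\eps y\eps)=(\eps y\eps)(\eps x\eps).\]
\end{prop}

\begin{proof} Let $\tau$ be the reflection of a matrix in its antidiagonal. It is an anti-automorphism of $G$ preserving $U$ and $\psi$, so it induces an anti-automorphism of $\FH_n$ which fixes $\eps$. We claim that $\tau$ fixes $\eps x\eps$ for every point $x$.

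By the Bruhat decomposition over $k'$ we may assume that $x$ is monomial, with the entry $a_i$ in position $(\sigma(i),i)$. Suppose that $\sigma(i)<\sigma(i+1)$. In terms of matrix units we have, for $c\in\BA^1$,
\[ x(1+cE_{i,i+1})=\big(1+ca_ia_{i+1}^{-1}E_{\sigma(i),\sigma(i+1)}\big)x.\]
Multiplying by $\eps$ on both sides gives $\eps x\eps=\exp(bc)\,\eps x\eps$, where $b\neq0$ unless $\sigma(i+1)=\sigma(i)+1$ and $a_i=a_{i+1}$. If $b\neq0$, then integration over $c$ and (F3) give $\eps x\eps=0$. If $b=0$ for all such $i$, then $\sigma$ is a translation on each maximal interval on which it increases, and $a_i$ is constant there. Each of these intervals is sent to smaller values than the previous one. So $x$ is block antidiagonal with scalar blocks, and $\tau(x)=x$. This proves the claim.

The element $f=(\eps x\eps)(\eps y\eps)$ satisfies $f=\eps f\eps=\int_Gf(z)\,\eps z\eps\,dz$. By the claim and (F2) we get $f=\tau(f)=(\eps y\eps)(\eps x\eps)$.
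\end{proof}

The second property corresponds to the fact that all cuspidal representations of $\GL_n(\BF_q)$ have dimension $\prod_{i<n}(q^i-1)$. Its proof is the usual Fourier expansion along the mirabolic subgroup, as in \cite{BZ}.

\begin{prop}\label{unit} There are $c_\bfI\in R$, indexed by the non-empty chains, such that
\[ 1=\prod_{i=1}^{n-1}(\BL^i-1)\cdot\gamma+\sum_{\bfI\neq\emptyset}c_\bfI\Av(e_\bfI)\quad\text{in }\FH_n.\]
\end{prop}

\begin{proof} We use induction on $n$, the case $n=1$ being trivial. For $1\leq m\leq n$ let $N_m\subset U$ consist of the matrices whose upper left $m\times m$ block is the identity, and put
\[ \eta_m=\BL^{-\dim N_m}\int_{N_m}\exp(\psi(u))\,u\,du.\]
Then $\eta_n=1$ and $\eta_1=\eps$. For $m\geq2$ we have $N_{m-1}=V\ltimes N_m$, where $V\cong k^{m-1}$ consists of the elements of $U$ which differ from $1$ only in the $m$-th column. For $\xi\in V^*$ let
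\[ p_\xi=\BL^{1-m}\int_V\exp(\xi(v))\,v\,dv.\]
By (F2) and (F3) we have $\int_{V^*}p_\xi\,d\xi=1$. The upper left copy of $\GL_{m-1}$ commutes with $\eta_m$ and permutes the non-zero points $\xi$ transitively. If $\xi$ is the last coordinate, then $p_\xi\eta_m=\eta_{m-1}$. Therefore
\begin{equation}\label{step} \Av(\eta_m)=(\BL^{m-1}-1)\Av(\eta_{m-1})+\Av(p_0\eta_m).\end{equation}
Now $p_0\eta_m=e_I\,(1\oplus\eps_{n-m+1})$ for $I=[m-1]$. Since $G_I$ commutes with $e_I$, the element $\Av(e_I(1\oplus f))$ depends only on the average of $f\in\FH_{n-m+1}$. By induction $\gamma_{n-m+1}$ is an $R$-linear combination of the $\Av(e_{\mathbf{J}})$, for possibly empty chains $\mathbf{J}$ in $[n-m+1]$. Each $e_I(1\oplus e_{\mathbf{J}})$ equals $e_\bfI$ for a non-empty chain $\bfI$. So the last term of (\ref{step}) is a combination of such $\Av(e_\bfI)$. Applying (\ref{step}) for $m=n,\dots,2$ gives the result.
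\end{proof}

\section{Quadratic systems}

We now describe a class of matrix equations which contains those of the introduction and is large enough for an induction on $n$. A \textit{variable of size $m\geq1$} is a symbol ranging over $\GL_m$. We identify $k^I$ with $k^{|I|}$ using the order of $I$.

\begin{defn} A \textit{letter of size $n$} is one of the following elements of $\FH_n$:
\begin{enumerate}
\item[(i)] a monomial matrix in $\GL_n(k)$;
\item[(ii)] a \textit{full letter} $x$ or $x^{-1}$, where $x$ is a variable of size $n$;
\item[(iii)] a \textit{parabolic letter} $(y\oplus y')e_I$, where $I\subset[n]$ is proper, $y\oplus y'\in G_I$, and each of $y,y'$ is the identity, a variable or the inverse of a variable.
\end{enumerate}
A \textit{word of size $n$} is a possibly empty product of letters of size $n$. A \textit{quadratic system} is a finite list of words $W_1,\dots,W_p$, of any sizes, in which each of its variables $x$ occurs exactly once as $x$ and once as $x^{-1}$. Its \textit{rank} is the largest size of a word, and its \textit{value} is the integral
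\[ \int\tr W_1\cdots\tr W_p\]
over all its variables. The empty system has rank $0$ and value $1$.
\end{defn}

No exponentials occur in a word. So values lie in $\mot$, and by (F1) we may compute them in $\expm_k$.

\begin{prop}\label{encode} The classes $[\FU_g(\FC)]$ and $[\Lambda_\zeta(\bfv)]$ are $R$-linear combinations of values of quadratic systems.
\end{prop}

\begin{proof} Choose $x_j\in\FC_j(k)$. Then
\[ [\FU_g(\FC)]=\prod_j[\FC_j]\int_{G^{2g}}\tr\Big(\prod_iA_iB_iA_i^{-1}B_i^{-1}\prod_j\Av(x_j)\Big).\]
By Lemma \ref{classes} we can replace each $\Av(x_j)$ by a combination of words $z_jte_\bfI z_j^{-1}$ in a new variable $z_j$.

For $\Lambda_\zeta(\bfv)$ we may assume that all $v_i$ are positive. Fix an arrow $a$ and consider the equation
\[ \begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}=\begin{pmatrix}1&0\\y'&1\end{pmatrix}\begin{pmatrix}g_a&0\\0&h_a\end{pmatrix}\begin{pmatrix}1&x'\\0&1\end{pmatrix}\]
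with $g_a\in\GL_{v_{t(a)}}$ and $h_a\in\GL_{v_{s(a)}}$. Given $x$ and $y$, it has a solution exactly if $1+xy$ is invertible. The solution is then unique and has $g_a=1+xy$ and $h_a=(1+yx)^{-1}$. So the class of the pairs $(x_a,y_a)$ with prescribed $g_a$ and $h_a$ is a power of $\BL$ times the trace of the word
\[ e_I\,e_{I^c}\,(g_a^{-1}\oplus h_a^{-1})e_I\,e_{I^c},\qquad I=[v_{t(a)}].\]
These words, together with the words $\zeta_i^{-1}\prod_{t(a)=i}g_a\prod_{s(a)=i}h_a$ which express (\ref{mpa}), form a quadratic system.
\end{proof}

The following lemma will identify the polynomials in our theorems.

\begin{lemma}\label{count} If $X$ is a variety with $[X]\in R$, then $X$ has a counting polynomial $P\in\BZ[q]$, and $[X]=P(\BL)$ in $\mot$.
\end{lemma}

\begin{proof} There is an identity $D(\BL)[X]=N(\BL)$ in the unlocalized Grothendieck ring, with $N\in\BZ[q]$ and $D$ a product of factors $q$ and $q^m-1$. It follows from finitely many isomorphisms and cut-and-paste relations, so it spreads out over a finitely generated subring $A\subset k$. Under every homomorphism $A\to\BF_q$ the model of $X$ then has $N(q)/D(q)$ points. This is an integer for infinitely many $q$, and $D$ is monic. Hence $P=N/D$ lies in $\BZ[q]$.
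\end{proof}

\section{The main computation}

Theorems \ref{mainth} and \ref{quiverth} are now reduced to the following statement.

\begin{thm}\label{systems} The value of every quadratic system lies in $R$.
\end{thm}

We say that a system \textit{reduces} to certain others if its value is an $R$-linear combination of their values. Given a system of rank $n$, we first remove the variables of size $n$ and then the words of size $n$.

\begin{prop}\label{first} A quadratic system of rank $n$ reduces to systems of rank at most $n$ without variables of size $n$.
\end{prop}

\begin{proof} It suffices to lower the number of variables of size $n$. Such a variable $x$ occurs only in full letters. If $x$ and $x^{-1}$ lie in different words, we rotate these words and remove $x$ by the formula
\[ \int_G\tr(Wx)\tr(x^{-1}W')\,dx=\tr(WW'),\]
which follows from (\ref{repro}). So we may assume that this does not happen, and we fix a word of size $n$ containing full letters. After a rotation it reads
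\[ W=y_1f_1\,y_2f_2\cdots y_{2m}f_{2m}.\]
Here the $y_i$ are $x_1^{\pm1},\dots,x_m^{\pm1}$ in some order, and the \textit{corners} $f_i$ contain no full letters. Indices are taken modulo $2m$. We consider $Z=\int_{G^m}\tr W$, which makes sense for arbitrary $f_i\in\FH_n$ not depending on $x_1,\dots,x_m$. All other variables are parameters.

Define $i^*$ by $y_{i^*}=y_i^{-1}$ and put $\sigma(i)=i^*-1$. The cycles of the permutation $\sigma$ are called \textit{vertices}. They are the vertices of the surface obtained by gluing the sides of a $2m$-gon according to $W$. The \textit{ends} of $y_i$ are the vertices containing $i-1$ and $i$. They are also the ends of $y_{i^*}$, in the opposite order.

\smallskip
\textit{Sliding.} If $f_i=ff'$, then $Z$ does not change when we delete the factor $f$ from the beginning of the corner $i$ and append it to the corner $\sigma(i)$. For $f=h\in G$ this is the substitution $y_i\mapsto y_ih^{-1}$, and the general case follows from $f=\int_Gf(h)\,h\,dh$.

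By sliding we collect all corners of a vertex $v$ in one of them. The result is a word $F_v$, the \textit{content} of $v$, and the other corners of $v$ become empty. Sliding a factor once around $v$ shows that the contents $ff'$ and $f'f$ give the same $Z$. This has two consequences.
\begin{enumerate}
\item[(a)] The contents $F_v$ and $\Av(F_v)$ give the same $Z$.
\item[(b)] If $F_v=eF_v$ for an idempotent $e$, then we may put $eF_ve$ in one corner of $v$ and $e$ in all the others.
\end{enumerate}
We call $v$ \textit{marked} if $F_v$ contains a parabolic letter. After rotating $F_v$ we can then apply (b), so that all corners of $v$ begin and end with the same $e_I$, for a proper subset $I$. If $v$ is not marked, then $F_v\in G(k)$, and by (a) and Lemma \ref{classes} we may replace $F_v$ by words $te_\bfI$. So we may assume that each vertex is marked or is \textit{scalar}, meaning that its content is a scalar matrix. We distinguish three cases.

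\smallskip
\textit{Case 1: both ends of some variable $x$ are marked.} Then $x$ occurs as $e_Ixe_J$ and $x^{-1}$ occurs as $e_Jx^{-1}e_I$, with $I,J$ proper. Decompose $G$ into double cosets $P_IwP_J$, where $w$ is a permutation matrix. On each of them use (\ref{orbit}) to substitute $x=ulwl'u'$ with $(u,l,l',u')\in U_I\times G_I\times G_J\times U_J$. The two occurrences become
\[ (le_I)\,w\,(l'e_J)\qquad\text{and}\qquad(l'^{-1}e_J)\,w^{-1}\,(l^{-1}e_I).\]
They do not depend on $u$ and $u'$. We obtain quadratic systems in which $x$ is replaced by the four blocks of $l$ and $l'$, and these have size less than $n$.

\smallskip
\textit{Case 2: some variable $x$ has two distinct ends, one of which is a scalar vertex $v$.} Exchanging $x$ and $x^{-1}$ if necessary, we have $x=y_i$ with $i\in v$ and $i-1\notin v$. Given $h\in G$, multiply $y_j$ on the right by $h$ whenever $j\in v$, and on the left by $h^{-1}$ whenever $j-1\in v$. This respects the relations $y_{j^*}=y_j^{-1}$. It preserves $\tr W$, because the corners of $v$ are scalar. The choice $h=x^{-1}$ turns $x$ into $1$, and for fixed $x$ it is an invertible change of the other variables. So the value is $[G]$ times that of the system with $x$ and $x^{-1}$ deleted.

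\smallskip
\textit{Case 3: neither of these occurs.} Then every $y_i$ has a scalar end, and its two ends coincide. So there is only one vertex, and its content is a scalar $\zeta$. Write $Z(F)$ for the integral obtained by giving this vertex the content $F$. Proposition \ref{unit} and (a) give
\[ Z(\zeta)=\prod_{i=1}^{n-1}(\BL^i-1)\cdot Z(\zeta\eps)+\sum_{\bfI\neq\emptyset}c_\bfI\,Z(\zeta e_\bfI).\]
The terms $Z(\zeta e_\bfI)$ fall under Case 1. In $Z(\zeta\eps)$ we put $\eps$ in every corner by (b). Proposition \ref{comm} then lets us move each $x_j$ next to its inverse:
\[ Z(\zeta\eps)=\int_{G^m}\tr\Big(\zeta\prod_{i=1}^{2m}\eps y_i\eps\Big)=\int_{G^m}\tr\Big(\zeta\prod_{j=1}^m\eps x_j\eps x_j^{-1}\eps\Big).\]
As $\gamma$ is central, this equals $[G]^m\tr(\zeta\eps\gamma^m)=[G]^m\tr(\zeta\gamma^{m+1})$. Now we use Proposition \ref{unit} again, this time to eliminate $\gamma$. We get an $R$-linear combination of $\tr\zeta\in\{0,1\}$ and of integrals
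\[ \int_{G^s}\tr\Big(\zeta e_{\bfI_0}\prod_{j=1}^sx_je_{\bfI_j}x_j^{-1}\Big),\qquad0\leq s\leq m,\]
with non-empty chains $\bfI_0,\dots,\bfI_s$. If $s=0$, the word has no variable left. If $s>0$, it has $s+1$ vertices, one for each chain. They are all marked, so Case 1 applies.
\end{proof}

For the second reduction we need some notation. Let $I\subset[n]$ be proper. A \textit{pair on $I$} is a pair $A=(A_1,A_2)$ of words of sizes $|I|$ and $n-|I|$. We identify it with the element $A_1\oplus A_2$ of $\FH_n$, which is supported on $G_I$ and has trace $\tr A_1\tr A_2$. We put $\iota_I(A)=Ae_I$. Then
\begin{equation}\label{move} \iota_I(A)\iota_I(A')=\iota_I(AA'),\qquad w\,\iota_I(A)\,w^{-1}=\iota_{wI}(wAw^{-1})\end{equation}
for monomial $w$, and $wAw^{-1}$ is the pair on $wI$ obtained by adding monomial letters at the ends of $A_1$ and $A_2$.

Let $J$ be another subset and let $l\in G_I\cap G_J$ be the identity, or a matrix whose (at most four) blocks are variables or their inverses. The group $U_J\cap G_I$ is the product of $U_{I\cap J}\subset\GL(k^I)$ and $U_{J\setminus I}\subset\GL(k^{I^c})$. Hence $l\,e_{U_J\cap G_I}$ is a pair of letters on $I$. We denote it by $l_{I,J}$. Since $e_J$ absorbs $e_{U_J\cap G_I}$, we have
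\begin{equation}\label{pass} e_I\,l\,e_J=\iota_I(l_{I,J})\,e_J,\qquad e_J\,l\,e_I=e_J\,\iota_I(l_{I,J}).\end{equation}
An \textit{$(I,K)$-term} is an element of $\FH_n$ of the form
\[ \int\tr V_1\cdots\tr V_p\cdot\iota_I(A)\,w\,\iota_K(C),\]
where the $V_j$ are words of size less than $n$, $w$ is monomial, and $A$ and $C$ are pairs on $I$ and $K$. The integral is over some of the variables, each of which must occur exactly once with each exponent. The other variables are \textit{free}.

\begin{lemma}\label{three} Let $I,J,K\subset[n]$ be proper and let $B$ be a pair on $J$. Then $e_I\,\iota_J(B)\,e_K$ is an $R$-linear combination of $(I,K)$-terms, in each of which the occurrences of free variables are exactly those of $B$.
\end{lemma}

\begin{proof} By (\ref{repro}) we have
\[ e_I\,\iota_J(B)\,e_K=\int_{G_J}\tr(Bx^{-1})\,e_Ie_J\,x\,e_K\,dx.\]
Decompose $G_J$ into double cosets under its parabolic subgroups $P_I\cap G_J$ and $P_K\cap G_J$. They are represented by permutation matrices $w\in G_J$. On each of them use (\ref{orbit}) to substitute $x=ulwmu'$, with
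\[ u\in U_I\cap G_J,\quad l\in G_I\cap G_J,\quad m\in G_K\cap G_J,\quad u'\in U_K\cap G_J.\]
Since $e_J$ commutes with $G_J$, the factors $u$ and $u'$ are absorbed in $e_Ie_Jxe_K$. So they occur only in $\tr(Bx^{-1})$, and integrating over them gives a power of $\BL$ times
\[ \tr\big(B\,(m^{-1})_{J,K}\,w^{-1}\,(l^{-1})_{J,I}\big)=\tr V_1\tr V_2,\]
where $V_1$ and $V_2$ are words of sizes $|J|$ and $n-|J|$. With (\ref{pass}) we obtain
\begin{equation}\label{star} e_I\,\iota_J(B)\,e_K=\sum_wc_w\int\tr V_1\tr V_2\cdot\iota_I(l_{I,J})\,(e_Ie_Je_{wK})\,w\,\iota_K(m_{K,J})\,dl\,dm\end{equation}
for some $c_w\in R$. Each block of $l$ and $m$ occurs once with each exponent. By (\ref{move}), the lemma for $(I,J,K)$ and arbitrary $B$ therefore follows from the lemma for the triples $(I,J,wK)$ and $B=1$.

Suppose first that $J$ and $K$ are \textit{nested}, that is one of them contains the other. Then $U_J=(U_J\cap G_K)\times(U_J\cap U_K)$, so $e_Je_K=\iota_K(1_{K,J})$ and $e_Ie_Je_K$ is an $(I,K)$-term. The permutations in (\ref{star}) preserve $J$, so $J$ and $wK$ are nested as well. This proves the lemma for all $B$ if $J$ and $K$ are nested. If $I$ and $J$ are nested, we use $e_Ie_J=\iota_I(1_{I,J})$ in the same way.

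For a general triple it remains to treat $e_Ie_Je_K$. If $K\neq J^c$, then one of the sets $J\cap K$ and $J\cup K$ is proper. Call it $H$. The abelian group $U_H$ is the product of $U_H\cap U_J$ and $U_H\cap U_K$, so $e_Je_K=e_Je_He_K$. As $H$ is nested with $J$, we get
\[ e_Ie_Je_K=e_I\,\iota_H(1_{H,J})\,e_K.\]
As $H$ is also nested with $K$, we are done by the previous paragraph. The case $I\neq J^c$ is symmetric.

Finally let $I=K=J^c$. The conjugation orbits of $G_I$ on $U_J\cong\mathrm{Hom}(k^I,k^J)$ are given by the rank. Each contains an element $u=1+\sum_sE_{j_s,i_s}$ with distinct $i_s\in I$ and distinct $j_s\in J$. Applying
\[ \begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\]
in each of the coordinate planes $(i_s,j_s)$, we find a monomial matrix $w_u$ with $u\in U_Iw_uU_I$. Hence by (\ref{orbit}) there are $c_u\in R$ with
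\[ e_Ie_Je_I=\sum_uc_u\int_{G_I}e_I\,lul^{-1}e_I\,dl=\sum_uc_u\int_{G_I}\iota_I(l)\,w_u\,\iota_I(l^{-1})\,dl,\]
and this is a combination of $(I,I)$-terms.
\end{proof}

\begin{prop}\label{second} A quadratic system of rank $n$ without variables of size $n$ reduces to systems of rank less than $n$.
\end{prop}

\begin{proof} We remove the words $W$ of size $n$ one at a time. If $W$ has no parabolic letter, then $W\in G(k)$ and $\tr W\in\{0,1\}$. Otherwise we rotate $W$ so that it begins with a parabolic letter, say for the subset $I$. Then $\tr W=\tr(We_I)$, and
\[ We_I=\iota_{I_0}(B_0)\,w_1\,\iota_{I_1}(B_1)\cdots w_s\,\iota_{I_s}(B_s)\]
with $s\geq1$, $I_0=I_s=I$ and monomial $w_j$. If $s\geq2$, we apply Lemma \ref{three} to
\[ e_{I_0}\,w_1\,\iota_{I_1}(B_1)\,w_2\,e_{I_2}=e_{I_0}\,\iota_{w_1I_1}(w_1B_1w_1^{-1})\,e_{w_1w_2I_2}\cdot w_1w_2.\]
By (\ref{move}) the result is a combination of $(I_0,I_2)$-terms. Inserting them lowers $s$ by one and adds only words and variables of size less than $n$. Every variable still occurs once with each exponent.

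So we may assume $s=1$. Then the trace is $\tr(\iota_I(B_1B_0)w_1)$. As $\iota_I(B_1B_0)$ is supported on $P_I$, it vanishes unless the monomial matrix $w_1$ lies in $G_I$. In that case it equals $\BL^{-\dim U_I}\tr(B_1B_0w_1)$, and the last trace is a product of the traces of two words of size less than $n$.
\end{proof}

Propositions \ref{first} and \ref{second} prove Theorem \ref{systems} by induction on the rank.

\begin{rem} The Stokes data in \cite{HMW} are products of a fixed diagonal matrix and of free upper and lower unitriangular matrices, conjugated by a variable. They are described by words, so the varieties whose quotients are the wild character varieties of \textit{loc.\ cit.} also have their classes in $R$.
\end{rem}

\begin{proof}[Proof of Theorems \ref{mainth} and \ref{quiverth}] By Proposition \ref{encode} and Theorem \ref{systems}, the classes of $\FU_g(\FC)$ and $\Lambda_\zeta(\bfv)$ lie in $R$. By Lemma \ref{count} they are the values at $\BL$ of the counting polynomials. The counting polynomials of $\FU_{g,n}$ and $\FU^{\rm tw}_{g,n}$ satisfy (\ref{for1}) and (\ref{for2}) with $q$ in place of $\BL$, by \cite[Sections 3.8 and 3.5]{HRV}.
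\end{proof}

\begin{proof}[Proof of Corollary \ref{coarse}] For generic $\FC$ the map $\FU_g(\FC)\to\FM_g(\FC)$ is a principal $\PGL_n$-bundle \cite[Section 2.1]{HLRV}. Its fibre over a $k'$-point defines a central simple $k'$-algebra of degree $n$ containing elements $X_1,\dots,X_r$. Their eigenprojectors are idempotents of reduced ranks $\mu^j_i$, so the index of the algebra divides all $\mu^j_i$. Hence the algebra is split and the fibre is isomorphic to $\PGL_n$. Now (F1) and (F2) give $[\FU_g(\FC)]=[\PGL_n][\FM_g(\FC)]$, and so $[\FM_g(\FC)]\in R$ by Theorem \ref{mainth}. By Lemma \ref{count} this class is a polynomial in $\BL$. That polynomial is the $E$-polynomial of $\FM_g(\FC)$, which equals $q^{d_\mu/2}\mathbb{H}_\mu(q^{-1/2},q^{1/2})$ by \cite[Theorem 1.2.3]{HLRV}.
\end{proof}

\end{document}
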